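# Prescribing the deformations of a threefold by a stable vector bundle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which deformations of a projective threefold $X$ with $H^1(X,\mathcal O_X)=0$ can be singled out by a vector bundle. Given any family over $\overline{\mathbb Q}$ having $X$ as a complex fibre, we construct a stable bundle on $X$, of any rank $r\ge2$ and with trivial determinant, that extends over a polarized first-order or formal one-parameter deformation of $X$ exactly when the deformation comes from that family. A Belyi-type theorem follows: a strict Calabi–Yau threefold is defined over a number field if and only if it carries a stable $\mathrm{SU}(2)$-bundle that obstructs all its complex structure moduli.

## 1. Introduction

### 1.1. Background and motivation

A holomorphic vector bundle $E$ on a compact complex manifold $X$ need not survive a deformation of $X$. Contraction with the Atiyah class [Ati57] defines the *Atiyah map*
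$$\alpha_E\colon H^1(X,T_X)\longrightarrow H^2(X,\operatorname{End}E).$$
Its kernel consists of the first-order deformations of $X$ to which $E$ extends. Beyond first order, one studies the image of the forgetful map of Kuranishi spaces $\operatorname{Kur}(X,E)\to\operatorname{Kur}(X)$.

Let $X$ be a *strict Calabi–Yau threefold*, meaning that $X$ is projective, $K_X\simeq\mathcal O_X$ and $H^1(X,\mathcal O_X)=0$. Then $\operatorname{Kur}(X)$ is smooth by the Bogomolov–Tian–Todorov theorem, and line bundles extend over all of it. Higher rank is different. Thomas [Tho99] found an obstructed stable bundle on a bicubic threefold. Zhang [Zha26] proved that $\operatorname{Kur}(X,E)$ is smooth in that example, although, as Felten had observed, the forgetful map is not. He also showed that every strict Calabi–Yau threefold has a simple bundle for which $\operatorname{Kur}(X,E)$ is singular. These simple bundles have $\alpha_E=0$, so they place no first-order constraint on $X$.

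The opposite extreme matters in heterotic string theory. Anderson–Gray–Lukas–Ovrut [AGLO11a, AGLO11b] proposed fixing the complex structure of $X$ by requiring a gauge bundle to stay holomorphic. In [AGLO13] they computed the resulting loci for certain extensions of line bundles, with particular interest in loci that are single points. This raises two questions.

**Question.**

1. Which Calabi–Yau threefolds carry a stable bundle that fixes all their complex structure moduli?
2. More generally, which sets of deformations of $X$ are cut out by a bundle?

We answer both questions for first-order and formal one-parameter deformations. The answer does not require $K_X$ to be trivial.

### 1.2. Main results

Throughout, $B$ denotes one of the rings
$$\mathbb C[\epsilon]/(\epsilon^2),\qquad \mathbb C[[t]],$$
and $\mathfrak m$ is its maximal ideal. Extensions of sheaves and subschemes over $B$ are understood to be flat. Stability means slope stability.

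Let $R$ be a scheme of finite type over $\overline{\mathbb Q}$, possibly singular or non-reduced. Let $\mathcal X\to R$ be a smooth projective morphism with a relatively ample line bundle, and let $(X,H)$ be the fibre at a point $o\in R(\mathbb C)$. A deformation $X_B$ of $X$ is *polarized* if $H$ extends to it. It is *induced from $R$* if it is isomorphic, as a deformation, to the pull-back of $\mathcal X$ along a point of $R(B)$ lifting $o$.

**Theorem A.** *Suppose that $X$ is a connected threefold with $H^1(X,\mathcal O_X)=0$, and let $r\ge2$. There is an $H$-stable vector bundle $E$ of rank $r$ on $X$, with $\det E\simeq\mathcal O_X$, such that for both choices of $B$ and every polarized deformation $X_B$,*
$$E\text{ extends to }X_B\quad\Longleftrightarrow\quad X_B\text{ is induced from }R.$$
*There is also a smooth connected curve in $X$ with the same extension property.*

Conversely, every vector bundle on $X$ satisfies this equivalence for some $R$, namely a smooth chart of the algebraic stack of triples $(X,H,E)$ over $\overline{\mathbb Q}$. Theorem A is therefore a classification, and every possibility already occurs for stable bundles of rank two.

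When $H^2(X,\mathcal O_X)=0$, all deformations are polarized. Taking $R$ to be a point answers the first question, in a form reminiscent of Belyi's theorem.

**Corollary B.** *Let $X$ be a smooth complex projective threefold with $H^1(X,\mathcal O_X)=H^2(X,\mathcal O_X)=0$, for example a strict Calabi–Yau threefold. Fix an ample line bundle $H$ and $r\ge2$. The following are equivalent.*

1. *$X$ is defined over a number field.*
2. *Some vector bundle on $X$ has injective Atiyah map.*
3. *There is an $H$-stable bundle $E$ of rank $r$ with trivial determinant such that $\alpha_E$ is injective and every deformation of $(X,E)$ over $\mathbb C[[t]]$ is trivial on $X$.*

By the Donaldson–Uhlenbeck–Yau theorem, the bundle in (3) carries an irreducible Hermitian Yang–Mills $\mathrm{SU}(r)$-connection.

For a strict Calabi–Yau threefold, an étale chart of the moduli stack gives a smooth $\overline{\mathbb Q}$-variety $S$ and a point $o\in S(\mathbb C)$ with $(S^{\rm an},o)=\operatorname{Kur}(X)$. Let $\tau(X)$ be the dimension of the $\overline{\mathbb Q}$-Zariski closure of $o$. Write $Z(E)$ for the smallest reduced analytic germ containing the image of $\operatorname{Kur}(X,E)\to\operatorname{Kur}(X)$.

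**Corollary C.** *Let $X$ be a strict Calabi–Yau threefold and $r\ge2$. For every closed $\overline{\mathbb Q}$-subscheme $Z\subset S$ through $o$, there is a stable bundle $E$ of rank $r$ with trivial determinant such that*
$$Z(E)=(Z_{\rm red},o),\qquad \ker\alpha_E=T_oZ.$$
*The maximal rank of $\alpha_E$ over all vector bundles on $X$ is $h^{2,1}(X)-\tau(X)$.*

*Remark 1.1.* On a Calabi–Yau threefold, $\alpha_E$ is Serre dual to the infinitesimal Abel–Jacobi map on $H^1(X,\operatorname{End}E)$; see [Cle02] for curves. If $E$ is unobstructed with $X$ fixed, the rank of $\alpha_E$ is thus at most the dimension of the algebraic part of the intermediate Jacobian. Our bundles can exceed this bound, and they are then necessarily obstructed.

*Remark 1.2.* We do not control $c_2(E)$, so the heterotic anomaly cancellation condition is not addressed. We also make no claim about base rings other than the two above.

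### 1.3. Proof strategy

The proof has three parts.

(1) *Encoding.* A line in $|H|$ has a base curve in $X$, and incidences between lines become intersections of base curves. We use this to build a nodal curve $\Gamma$ that deforms with all its nodes exactly over $R$ (§§2–3). The equations of $R$ are expressed by von Staudt constructions, as in Mnëv's universality theorem [Mnë88, LV13] and Vakil's work [Vak06].

(2) *Preserving the nodes.* A flat deformation of $\Gamma$ may smooth the nodes and lose the encoded information. We give the components distinct multiplicities on a surface of very high degree (§4). Over $\mathbb C[[t]]$, an Euler characteristic estimate then forces all nodes to persist. At first order the nodes can still be smoothed. However, the matching condition at a node depends on the $2$-jet of the surface, and we choose these jets to obstruct a given direction. This is the main new step.

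(3) *Passing to bundles.* Syzygies give bundles of rank at least three (§5); compare their use in [JS12, §8] and [Zha26]. Rank two is reached by symplectic reduction, the construction behind Ein's generalized null correlation bundles [Ein88].

We use two standard facts without comment. Sections of a $B$-flat coherent sheaf on $X_B$ lift from the closed fibre when $H^1$ vanishes there. Formal extensions over $\mathbb C[[t]]$ algebraize by Grothendieck's existence theorem.

## 2. Encoding a ring by collinear points

Let $A$ be a finitely generated $\mathbb Q$-algebra and $e\colon A\to\mathbb C$ a homomorphism. Let $\Phi_0\subset A$ be a finite set containing $0$ and $1$ on which $e$ is injective. We first present $A$ using elements that remain distinct under $e$.

**Lemma 2.1.** *There are a polynomial ring $A'$ over $A$, an extension $e\colon A'\to\mathbb C$, and a finite set $\Phi_0\subset\Phi\subset A'$ on which $e$ is injective, with the following property. Suppose that $\rho\colon\Phi\to B$ lifts $e$, fixes $0$ and $1$, and preserves all relations $a+b=c$ and $ab=c$ in $\Phi$. Then $\rho|_{\Phi_0}$ extends to a homomorphism $A\to B$ lifting $e$.*

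*Proof.* Choose generators $y_i$ of $A$. Choose $N\geq1$ so that their relations are generated in degrees at most $N$, and each element of $\Phi_0$ is a polynomial of degree at most $N$ in them. Adding general integers to the $y_i$ preserves these properties. After doing so, the nonconstant monomials of degree at most $N$ have distinct values under $e$, all outside $e(\Phi_0)$. Let $\Psi$ be the union of $\Phi_0$ and these monomials.

After clearing denominators, the relations of $A$ and the expressions for the elements of $\Phi_0$ become finitely many identities
$$\pm\theta_1\pm\dots\pm\theta_n=0,\qquad \theta_j\in\Psi\setminus\{0\},$$
with repetitions allowed. For each identity take new variables $w_0,\dots,w_n$. Adjoin to $\Psi$ these variables and all partial sums of
$$w_0+w_1\pm\theta_1+w_2\pm\theta_2+\dots+w_n\pm\theta_n-w_1-\dots-w_n. \tag{2.1}$$
Call the resulting set $\Phi$, and give the new variables values algebraically independent over $e(A)$. Two distinct new elements either involve different variables or differ by a single $\pm\theta_j$. Hence $e$ is injective on $\Phi$.

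The full sum (2.1) equals $w_0$, so telescoping gives $\sum\pm\rho(\theta_j)=0$. Also $\rho$ is multiplicative on the monomials. Thus $y_i\mapsto\rho(y_i)$ defines the required homomorphism. ∎

Let $x_0,\dots,x_4$ be independent vectors in a finite-dimensional complex vector space $V$. We write $\mathbb P(V)$ for the space of one-dimensional subspaces. For $a\in\Phi^4$, put
$$P(a)=\Big[x_0+\sum e(a_i)x_i\Big]\in\mathbb P(V).$$
Fix some *marked* tuples in $\Phi_0^4$. Let $\mathcal P$ be the finite set consisting of:

- the points $P(a)$ where $a\in\Phi^4$ has at most two nonzero entries;
- the points $P(a)$ where $a$ is marked, or is obtained from a marked tuple by replacing some entries by $0$;
- the points $[x_1],\dots,[x_4]$ and $[x_1+x_2]$.

Each point of $\mathcal P$ has an evident coordinate vector in $(A')^5$. Call a triple of distinct points *admissible* if the wedge product of these vectors vanishes over $A'$. Every point of $\mathcal P$ belongs to an admissible triple.

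Let $V_B$ be a free $B$-module lifting $V$. A *lift* of a subspace of $V$ is a direct summand of $V_B$ reducing to it.

**Lemma 2.2.** *Suppose that the points $P\in\mathcal P$ have lifts $P_B$ for which every admissible triple remains collinear. Then there are lifts $x_{i,B}$ of the $x_i$ and a homomorphism $\rho\colon A\to B$ lifting $e$ such that*
$$P(a)_B=\Big[x_{0,B}+\sum\rho(a_i)x_{i,B}\Big]\qquad\text{for every marked }a.$$

*Proof.* Choose generators $x_{i,B}$ of $[x_i]_B$ lifting $x_i$, scaled so that $[x_0+x_i]_B=[x_{0,B}+x_{i,B}]$. For $a\in\Phi$, collinearity gives
$$[x_0+e(a)x_i]_B=[x_{0,B}+\rho_i(a)x_{i,B}],$$
where $\rho_i$ lifts $e$ and fixes $0$ and $1$.

If $a_i\ne0$, then $P(a)$ lies on the line joining $[x_i]$ to the point obtained by replacing $a_i$ by $0$. Use this for two different indices and induct on the number of nonzero entries. We find that every $P(a)_B$ has affine coordinates $(\rho_1(a_1),\dots,\rho_4(a_4))$.

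In a coordinate plane, the triple $(0,0),(1,1),(a,a)$ shows that all the $\rho_i$ equal one map $\rho$. The triple $(0,0),(1,b),(a,ab)$ shows that $\rho$ preserves products.

The lift of $[x_1+x_2]$ is collinear with those of $[x_1],[x_2]$, and with those of $(0,0),(1,1)$. It is therefore $[x_{1,B}+x_{2,B}]$. The triple $(0,b),(a,a+b),[x_1+x_2]$ now shows that $\rho$ preserves sums. Whenever two points in one of these triples coincide, the desired relation is trivial. Apply Lemma 2.1. ∎

## 3. A nodal curve that determines the family

We now work in the setting of Theorem A. Replacing $H$ by a multiple, we may assume that $H$ and $K_X+2H$ are very ample and that $H^1(X,H)=0$. We may also assume that $H$ separates any five points, and separates $1$-jets at any three points. Put
$$V=H^0(X,H),\qquad \delta=H^3,\qquad \mathcal O_X(1)=H.$$
On a polarized deformation the extension $H_B$ is unique, and $V_B=H^0(X_B,H_B)$ is a free module lifting $V$.

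For a line $\ell\subset|H|$, let $C_\ell$ be its base scheme. If $C_\ell$ is a smooth curve, it is connected. The Koszul resolution, Kodaira vanishing and $H^1(\mathcal O_X)=0$ then give
$$\mathbb P\big(H^0(\mathcal I_{C_\ell}(1))\big)=\ell,\qquad H^1(\mathcal I_{C_\ell}(1))=0. \tag{3.1}$$
Hence extensions of $C_\ell$ to $X_B$ correspond to lifts $\ell_B$ of $\ell$.

Suppose that two smooth curves meet in a node $q$ and are both extended to $X_B$. We say that $q$ *persists* if the two extensions contain a common section through $q$.

**Proposition 3.1.** *Let $T\subset X$ be a curve, possibly empty. There is a nodal curve $\Gamma=C_1\cup\dots\cup C_s$, disjoint from $T$, whose components are smooth base curves of lines in $|H|$, such that for every polarized $X_B$:*

1. *If $X_B$ is induced from $R$, the $C_i$ extend so that all nodes persist.*
2. *If the $C_i$ extend so that all nodes persist with at most one exception, then all nodes persist and $X_B$ is induced from $R$.*

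*Proof.* We proceed in five steps.

**Step 1.** *A rigid pointed projection.*

Let $U\subset V$ be a general subspace of dimension five. The associated morphism $\varphi\colon X\to\mathbb P^4$ is finite, birational onto its image, and an immersion outside codimension two.

No member of $\mathbb P(U)$ contains a component of $T$, since this imposes at least five linear conditions. Moreover, every member has only isolated singularities. Indeed, divisors with three marked distinct singular points form a variety of dimension $\dim|H|-3$. Those singular along a curve therefore have codimension at least six in $|H|$.

The sheaf $N_\varphi=\operatorname{coker}(T_X\to\varphi^*T_{\mathbb P^4})$ has projective dimension at most one and is locally free outside codimension two. It is thus torsion-free. Choose enough general points $p_1,\dots,p_M$ that any section of $N_\varphi$ vanishing at all but one of them is zero. At each $p_j$ the map $\varphi$ is an immersion, and $\varphi^{-1}(\varphi(p_j))=\{p_j\}$. We obtain the following rigidity property.

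> $(*)$ Let $J\subset\{1,\dots,M\}$ omit at most one index. A deformation of $(X,\varphi,(p_j)_{j\in J})$ over $B$, with fixed target $\mathbb P^4_B$, is determined up to isomorphism by the points $\varphi_B(p_{j,B})\in\mathbb P^4(B)$.

To see this, recall that $(X,\varphi)$ has no infinitesimal automorphisms and that its first-order deformations are $H^0(N_\varphi)$ [Ser06, §3.4.2]. If the images of the $p_j$ do not move, the corresponding section vanishes at these points, so it is zero. The $p_j$ then do not move either. This proves $(*)$ at first order. Two deformations that agree modulo $t^n$ differ modulo $t^{n+1}$ by a first-order deformation, so the general case follows by induction.

**Step 2.** *The initial lines and the ring $A$.*

For each $j$, choose two general lines $\ell_j,\ell'_j$ in the system $\mathbb P(U(-p_j))$ of divisors through $p_j$. They span this system, whose base scheme is the reduced point $p_j$. By Bertini's theorem their base curves are smooth and meet only in a node at $p_j$. These curves avoid $T$ and the curves with other indices. Call these lines *initial*.

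Mark two distinct points on each initial line, and then choose a general basis $x_0,\dots,x_4$ of $U$. We may assume that:

- the marked points have the form $[x_0+\sum a_ix_i]$, and all their coordinates are distinct and different from $0,1$;
- the initial lines miss the planes $\langle x_0,x_i,x_k\rangle$;
- the initial lines miss every point obtained from a marked point by replacing a coordinate by $0$.

Shrink $R$ around $o$ and descend the family to a number field. Consider the $R$-scheme parametrizing five sections $x_i$, points $p_1,\dots,p_M$ in the fibre, and, for each $j$, four tuples $a\in\mathbb A^4$ with
$$\Big(x_0+\sum a_ix_i\Big)(p_j)=0.$$
It is smooth over $R$ at the complex point given by our choices. Let $\operatorname{Spec}A$ be an affine neighbourhood that is smooth over $R$, and let $e\colon A\to\mathbb C$ be that point.

Let $\Phi_0$ consist of $0$, $1$ and the coordinate functions $a_i$. Section 2 supplies $A'$, $\Phi$ and a finite set $\mathcal P\subset\mathbb P(U)$. Each initial line meets $\mathcal P$ only in its two marked points.

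**Step 3.** *Lines that enforce collinearity.*

Consider an admissible triple, spanning a two-dimensional subspace $W\subset U$. For a general linear map $u\colon W\to V$, add the five lines
$$\mathbb P(uW),\qquad \mathbb P((1+u)W),\qquad \tau_P=\mathbb P\langle w,u(w)\rangle, \tag{3.2}$$
where $P=[w]$ runs through the triple. Each $\tau_P$ passes through $P$ and meets the first two lines. These five lines contain no other point of $\mathbb P(U)$. Perform this construction twice for every admissible triple, each time with a new general $u$.

We check that the union of the base curves stays nodal and disjoint from $T$. The first two lines in (3.2) are general pencils, so their base curves are smooth and avoid $T$ and all earlier curves. The divisor $\{w=0\}$ has isolated singularities, so $C_{\tau_P}$ is smooth and meets these two curves in reduced points. There are no other intersections among the five curves, because $W+uW$ has no base point.

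By (3.1), an earlier curve $C_\ell$ lies in $\{w=0\}$ exactly when $P\in\ell$. In that case $\{u(w)=0\}$ cuts it transversally, away from the earlier nodes. Otherwise $C_{\tau_P}$ avoids it. Likewise $C_{\tau_P}$ avoids $T$.

Let $\Gamma$ be the union of all the base curves. Its nodes are the $p_j$ and the base points of the nets spanned by pairs of meeting lines. Two lines meet either at a point of $\mathcal P$ or within one group (3.2). No three lines are coplanar, since $\Gamma$ has no triple point.

**Step 4.** *Proof of (1).*

By smoothness, a $B$-point of $R$ at $o$ lifts to a homomorphism $A'\to B$ lifting $e$. This lifts the $x_i$, the $p_j$, the initial lines and the points of $\mathcal P$. Admissible triples remain collinear, and the nodes $p_j$ persist by the definition of $A$.

Lift each $u$ arbitrarily to a map $W_B\to V_B$, and use (3.2) over $B$. Meeting lines then still meet. The base scheme of each lifted net is finite étale over $B$, so the remaining nodes persist.

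**Step 5.** *Proof of (2).*

Let $\ell,\ell'$ be meeting lines, and let $N$ be the reduced base scheme of the net they span. The Koszul resolution gives $h^0(\mathcal I_N(1))=3$.

The same three sections are obtained if one point of $N$ is omitted. Indeed, by the Cayley–Bacharach theorem [GH78], a section of $K_X+3H$ vanishing at all but one point of $N$ vanishes on $N$. This also holds for sections of $H$, because $K_X+2H$ has no base point.

Evaluate $V_B$ along the sections through the persisting nodes in $N$. Among these functionals, $\dim V-3$ are independent modulo $\mathfrak m$. Their common kernel is a summand of rank three containing $\ell_B$ and $\ell'_B$. Thus the lifted lines meet, and all nodes in $N$ persist.

Next, all lines through a given $P\in\mathcal P$ lift to lines through a single lift $P_B$. It suffices to check this for three lines. Let $v_{12},v_{13},v_{23}$ generate their pairwise intersections over $B$, and choose a complementary generator $z_i$ on the $i$-th line. Since the lines are not coplanar, $v_{12},z_1,z_2,z_3$ are independent modulo $\mathfrak m$. After scaling,
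$$v_{13}=v_{12}+az_1,\qquad v_{23}=v_{12}+bz_2\in\langle v_{13},z_3\rangle,$$
which forces $a=b=0$.

Now take an admissible triple $P_1,P_2,P_3$. In either of its two groups (3.2), the lifts of the first two lines span a summand of rank four. This summand contains each lifted $\tau_{P_i}$, and hence each $P_{i,B}$. The two summands together span a space of dimension six modulo $\mathfrak m$, so their intersection is $P_{1,B}\oplus P_{2,B}$. The triple therefore remains collinear.

Lemma 2.2 gives sections $x_{i,B}$, hence a morphism $\varphi_B\colon X_B\to\mathbb P^4_B$, and a homomorphism $\rho\colon A\to B$. Pulling back the data over $A$ along $\rho$ gives a second deformation $(X_\rho,\varphi_\rho,p_{j,\rho})$. For each persisting node $p_j$, both $\varphi_B(p_{j,B})$ and $\varphi_\rho(p_{j,\rho})$ are the common zero of the same four independent linear forms. By $(*)$,
$$(X_B,\varphi_B)\simeq(X_\rho,\varphi_\rho).$$
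An embedding of a number field in $\mathbb C$ lifts uniquely to $B$, so $\rho$ defines a point of $R(B)$. Thus $X_B$ is induced from $R$. The isomorphism identifies the lifts of the initial lines, so every $p_j$ persists. ∎

## 4. Thickening the nodal curve

Fix $\Gamma$ as in Proposition 3.1, and let $\mathcal N$ be its set of nodes. At $q\in C_i\cap C_j$, with $i<j$, choose holomorphic coordinates in which
$$C_i=\{x=z=0\},\qquad C_j=\{y=z=0\}.$$
For $d\gg0$ and any $\kappa\in\mathbb C^{\mathcal N}$, there is a surface $\Sigma\in|dH|$ containing $\Gamma$, smooth along $\Gamma$, and given near each $q$ by
$$z=xy\,\psi_q(x,y),\qquad \psi_q(0,0)=\kappa_q. \tag{4.1}$$

To construct it, let $\mathcal J$ be the kernel of $\mathcal I_\Gamma\to\bigoplus_q\mathcal I_\Gamma/\mathfrak m_q\mathcal I_\Gamma$. Take $d$ so that $\mathcal J(d)$ is globally generated and $H^1(\mathcal J(d))=0$. We can then prescribe the class $z-\kappa_qxy$ at every node. A general section with these classes has nowhere vanishing image in the twisted conormal bundle of $\Gamma\setminus\mathcal N$, since that bundle has rank two. The bound on $d$ is independent of $\kappa$.

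Define the Cartier divisor
$$Y=\sum_{i=1}^s i\,C_i\subset\Sigma.$$
It is a local complete intersection curve in $X$. Since $N_{C_i/X}\simeq\mathcal O_{C_i}(1)^{\oplus2}$, on $\Sigma$ we have
$$C_i^2=(2-d)\delta. \tag{4.2}$$
The numbers $C_i\cdot C_j$ for $i\ne j$ do not depend on $d$.

**Proposition 4.1.** *For $d\gg0$ the following hold.*

1. *For every $\kappa$, the curve $Y$ extends to every $X_B$ induced from $R$.*
2. *For every $\kappa$, a polarized deformation over $\mathbb C[[t]]$ to which $Y$ extends is induced from $R$.*
3. *Given a polarized first-order deformation not induced from $R$, one can choose $\kappa$ so that $Y$ does not extend to it.*

*Proof of (1).* Extend the $C_i$ so that all nodes persist. Their union $\Gamma_B$ is a locally trivial, hence flat, extension of $\Gamma$. As $H^1(\mathcal I_\Gamma(d))=0$, the surface $\Sigma$ extends to a surface containing $\Gamma_B$, smooth over $B$ along it. On this surface take the relative Cartier divisor $\sum iC_{i,B}$. ∎

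*Proof of (2).* Let $Y_B$ be an extension. Lifting the two local equations of $Y$ shows that $Y_B$ is locally a Cartier divisor in a surface smooth over $B$. In particular it has pure dimension two. All its components dominate $\operatorname{Spec}B$, so $(Y_B)_{\rm red}$ is flat.

Let $Y'$ be the closed fibre of $(Y_B)_{\rm red}$, and let $Y''=\sum n_iC_i$ be its divisorial part on $\Sigma$. Here $1\le n_i\le i$. The Euler characteristic of a reduced curve is at most its degree. Applying this to the geometric generic fibre gives
$$\chi(\mathcal O_{Y''})\le\chi(\mathcal O_{Y'})\le\delta\sum i.$$
On the other hand,
$$\chi(\mathcal O_{Y''})=\sum_i n_i\chi(\mathcal O_{C_i})-\sum_i\binom{n_i}{2}C_i^2-\sum_{i<j}n_in_j\,C_i\cdot C_j.$$
By (4.2), for $d\gg0$ this forces every $n_i$ to be $1$.

Consequently the local ring of $(Y_B)_{\rm red}$ at the generic point of $C_i$ is a discrete valuation ring with uniformizer $t$. So exactly one reduced component $\mathcal C_i$ of $Y_B$ contains $C_i$. Comparing lengths at this point shows that $Y_B$ has multiplicity $i$ along $\mathcal C_i$. The $\mathcal C_i$ are therefore distinct.

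Each $\mathcal C_i$ is locally a Cartier divisor in the smooth relative surface, so its closed fibre has no embedded points. This fibre is generically reduced and supported on $C_i$, and hence equals $C_i$. At a node, the local equations of $\mathcal C_i$ and $\mathcal C_j$ in the relative surface reduce to $x$ and $y$ up to units. They therefore cut out a section. All nodes persist, and Proposition 3.1(2) applies. ∎

*Proof of (3).* Let $X_\epsilon$ be the given deformation, and lift the chosen coordinates to it.

**Step 1.** *An affine space independent of $\Sigma$.*

Consider collections of extensions to $X_\epsilon$ of the punctured curves $C_i\setminus\mathcal N$. Near $q\in C_i\cap C_j$, the two branches have equations
$$x=\epsilon a(y),\quad z=\epsilon b(y),\qquad\text{and}\qquad y=\epsilon a'(x),\quad z=\epsilon b'(x).$$
Let $\mathcal A$ be the set of collections such that, at every node, $b$ and $b'$ are holomorphic, $a$ and $a'$ have at most simple poles, and $i\operatorname{Res}a=j\operatorname{Res}a'$. Put
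$$\lambda_q=i\operatorname{Res}a,\qquad \gamma_q=b(0)-b'(0).$$
If nonempty, $\mathcal A$ is an affine space. Its vector space is given by the same construction for the trivial deformation of $X$. The map
$$(\lambda,\gamma)\colon\mathcal A\to\mathbb C^{\mathcal N}\oplus\mathbb C^{\mathcal N}$$
is affine. When $\lambda=0$, the collection consists of extensions of the complete curves $C_i$, and $q$ persists exactly when $\gamma_q=0$.

**Step 2.** *An extension of $Y$ gives an element of $\mathcal A$ satisfying*
$$\gamma_q=\Big(\frac1i-\frac1j\Big)\kappa_q\lambda_q\qquad\text{at every node }q\in C_i\cap C_j. \tag{4.3}$$

An extension $Y_\epsilon$ determines a global section of the sheaf $\mathcal T^1_Y$ of local first-order deformations. This sheaf is the quotient of $\mathcal O_Y(Y)$ by the Jacobian ideal. Hence there is a surjection
$$\mathcal T^1_Y\longrightarrow\mathcal O_{Y-\Gamma}(Y),$$
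which is an isomorphism away from the nodes.

The target has a filtration with quotients $\mathcal O_{C_i}(D)$, where $0\le D\le Y$ and $C_i$ has coefficient at least two in $D$. By (4.2), these line bundles have negative degree for $d\gg0$. Thus
$$H^0(\mathcal O_{Y-\Gamma}(Y))=0. \tag{4.4}$$

It follows that $Y_\epsilon$ is locally trivial away from the nodes. In a local trivialization, take the constant extension of the reduced curve. It does not depend on the trivialization, because derivations preserve the nilradical in characteristic zero. We obtain an extension of each $C_i\setminus\mathcal N$.

Near $q$, by (4.4), the equations of $Y_\epsilon$ have the form
$$z=xy\,\psi_q(x,y)+\epsilon g(x,y),\qquad x^iy^j=\epsilon\,x^{i-1}y^{j-1}h(x,y).$$
Where $y\ne0$, the second equation is equivalent to
$$\Big(x-\frac{\epsilon h}{iy}\Big)^i=0.$$
The extension of the first branch therefore has
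$$a(y)=\frac{h(0,y)}{iy},\qquad b(y)=g(0,y)+\frac{h(0,y)\psi_q(0,y)}{i}.$$
Symmetrically,
$$a'(x)=\frac{h(x,0)}{jx},\qquad b'(x)=g(x,0)+\frac{h(x,0)\psi_q(x,0)}{j}.$$
The collection lies in $\mathcal A$, with $\lambda_q=h(0,0)$, and (4.3) follows.

**Step 3.** *Choice of the jets.*

If $\mathcal A$ is empty, any $\kappa$ works. Otherwise write its image under $(\lambda,\gamma)$ as $\xi+L$, where $L$ is a linear subspace.

Since $X_\epsilon$ is not induced from $R$, Proposition 3.1(2) gives $\xi\notin L$. Let $\mathbf 1_q$ be the basis vector of $\mathbb C^{\mathcal N}$ at $q$. The same proposition, applied to the trivial deformation, gives $(0,\mathbf 1_q)\notin L$, since it is impossible for exactly one node to fail to persist.

There is therefore a linear form
$$f=\sum_q(\alpha_q\lambda_q+\beta_q\gamma_q)$$
that vanishes on $L$, with $f(\xi)\ne0$ and all $\beta_q\ne0$. As $i\ne j$, we can choose each $\kappa_q$ so that
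$$\alpha_q+\beta_q\Big(\frac1i-\frac1j\Big)\kappa_q=0.$$
Then $f$ vanishes on all solutions of (4.3), while it is a nonzero constant on $\xi+L$. By Step 2, $Y$ does not extend. ∎

**Corollary 4.2.** *There is a local complete intersection curve $Y\subset X$ that extends to a polarized $X_B$ if and only if $X_B$ is induced from $R$.*

*Proof.* The first-order deformations induced from $R$ form a linear subspace $\Theta\subset H^1(X,T_X)$. Start with any curve from Proposition 4.1. The polarized first-order deformations to which it extends form a linear subspace containing $\Theta$.

If this subspace is larger than $\Theta$, choose a vector in it outside $\Theta$. Propositions 3.1 and 4.1(3) give a second curve, disjoint from the first, that obstructs this vector. A disjoint union extends exactly when each part does, so adding the new curve makes the subspace smaller. After finitely many steps it equals $\Theta$. The assertion over $\mathbb C[[t]]$ follows from Proposition 4.1(1) and (2). ∎

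## 5. From curves to stable bundles

Let $Y$ be as in Corollary 4.2. All deformations in this section are polarized.

Fix a smooth complete intersection $\Delta$ of two members of $|H|$, disjoint from $Y$. It has genus at least two, since $K_X+2H$ is ample. A bundle whose restriction to $\Delta$ is stable also has stable restriction to a general such curve, and is therefore $H$-stable.

**Lemma 5.1.** *For every $r\ge3$, there is a stable bundle of rank $r$ with trivial determinant that extends to $X_B$ if and only if $Y$ does.*

*Proof.* Take $m=rk$ with $k\gg0$. Then $r+1$ general sections generate $\mathcal I_Y(m)$. Away from $Y$ this holds because $r+1>3$. Along $Y$, failure to generate the twisted conormal bundle has codimension $r>1$. We obtain
$$0\longrightarrow G\longrightarrow\mathcal O_X^{\oplus(r+1)}\longrightarrow\mathcal I_Y(m)\longrightarrow0. \tag{5.1}$$
The sheaf $G$ is locally free because $\mathcal I_Y$ has projective dimension one. The bundle $E=G(k)$ has rank $r$ and trivial determinant.

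If $Y$ extends, the sections in (5.1) lift, so $G$ extends. Conversely, $H^1(\mathcal O_X)=0$ and
$$\operatorname{Ext}^2(\mathcal I_Y(m),\mathcal O_X)\simeq H^1(\mathcal I_Y(m)\otimes K_X)^*=0$$
give $H^1(G^\vee)=0$. So for any extension $G_B$, the first map in (5.1) lifts. Its maximal minors give a complex
$$0\to G_B\to\mathcal O_{X_B}^{\oplus(r+1)}\to(\det G_B)^{-1}.$$
On the closed fibre this is the Hilbert–Burch resolution of $\mathcal O_Y(m)$. The last cokernel is therefore $B$-flat, and defines an extension of $Y$.

For stability, choose a stable bundle $F$ of rank $r$ with trivial determinant on $\Delta$. For $k\gg0$, the bundle $F^\vee(k)$ is generated by $r+1$ sections. Dualizing gives
$$0\to F(-k)\to\mathcal O_\Delta^{\oplus(r+1)}\to\mathcal O_\Delta(m)\to0.$$
Stability is open, so $r+1$ general sections of $\mathcal O_\Delta(m)$ have stable kernel. Since $H^0(\mathcal I_Y(m))\to H^0(\mathcal O_\Delta(m))$ is surjective, $E|_\Delta$ is stable. ∎

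For rank two, let $F$ be a symplectic bundle of rank $2n\ge4$ on $X$. For $c\gg0$, a general section $\sigma$ of $F(c)$ vanishes nowhere. It defines a subbundle $\mathcal O_X(-c)\subset F$ with symplectic orthogonal $\sigma^\perp$. The quotient
$$F'=\sigma^\perp/\mathcal O_X(-c)$$
is symplectic of rank $2n-2$.

**Lemma 5.2.** *For $c\gg0$ and general $\sigma$, the bundle $F'$ extends symplectically to $X_B$ if and only if $F$ does. If $n=2$, then $F'$ is stable.*

*Proof.* If $F$ extends, so does $\sigma$, and hence so does $F'$.

Conversely, $F$ with its line subbundle is a principal bundle under the stabilizer of a line in $\mathrm{Sp}_{2n}$. This group surjects onto $\mathbb G_m\times\mathrm{Sp}_{2n-2}$, and the induced bundle is $(\mathcal O_X(-c),F')$. Given an extension of the latter, the successive obstructions to lifting it lie in $H^2(X,\mathfrak n)$, where $\mathfrak n$ is the Lie algebra bundle of the kernel. Under $\mathfrak{sp}(F)\simeq\operatorname{Sym}^2F$,
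$$\mathfrak n=\mathcal O_X(-c)\cdot\sigma^\perp\simeq\sigma^\perp(-c).$$
Thus there is an exact sequence
$$0\to\mathfrak n\to F(-c)\to\mathcal O_X\to0.$$
Since $H^1(\mathcal O_X)=H^2(F(-c))=0$, we get $H^2(\mathfrak n)=0$. Hence $F$ extends.

Now let $n=2$, and restrict everything to $\Delta$. We show that varying $\sigma$ gives all first-order deformations of $F'|_\Delta$ with fixed determinant. Let $\mathfrak q\subset\mathfrak{sp}(F)$ be the annihilator of $\sigma$. We have exact sequences
$$0\to\mathfrak q\to\mathfrak{sp}(F)\to F(c)\to0,\qquad 0\to\mathfrak n\to\mathfrak q\to\mathfrak{sl}(F')\to0.$$
The Kodaira–Spencer map is the composite
$$H^0(\Delta,F(c))\to H^1(\Delta,\mathfrak q)\twoheadrightarrow H^1(\Delta,\mathfrak{sl}(F')).$$
It is surjective provided that $H^1(\Delta,\mathfrak n)\to H^1(\Delta,\mathfrak{sp}(F))$ is surjective. The Killing orthogonal of $\mathfrak n$ is the stabilizer of the line spanned by $\sigma$. By Serre duality, we must therefore show that no nonzero element of $H^0(\Delta,\mathfrak{sp}(F)\otimes K_\Delta)$ preserves this line.

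This space is finite-dimensional and independent of $c$. A nonzero element does not preserve a general line in the fibre at a general point. Hence finitely many such conditions, at distinct points, cut the space down to zero. For $c\gg0$, a general $\sigma$ takes general values at those points, which proves surjectivity.

The restrictions $F'|_\Delta$ thus form a complete family of $\mathrm{SL}_2$-bundles on a curve of genus at least two. Its general member is stable. Finally, $H^0(X,F(c))\to H^0(\Delta,F(c))$ is surjective for $c\gg0$, so $F'$ is stable for general $\sigma$. ∎

## 6. Proofs of Theorem A and Corollaries B and C

*Proof of Theorem A.* For $r\ge3$, combine Corollary 4.2 and Lemma 5.1.

For $r=2$, let $E_3$ be the rank-three bundle just obtained. Give
$$F=E_3(a)\oplus E_3^\vee(-a),\qquad a\gg0,$$
its standard symplectic form. If $E_3$ extends, then $F$ extends symplectically. If $F$ extends, so does its subbundle $E_3(a)$, since the obstructions lie in
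$$H^1(X,E_3^\vee\otimes E_3^\vee(-2a))=0.$$
Two applications of Lemma 5.2 give a stable symplectic bundle $E$ of rank two. Every extension of $E$ is symplectic, because the trivialization of $\det E$ lifts when $H^1(\mathcal O_X)=0$. So $E$ extends exactly when $E_3$ does.

For the last assertion, let $C$ be the zero scheme of a general section of $E(k)$, with $k\gg0$. It is a smooth curve, and
$$0\to\mathcal O_X\to E(k)\to\mathcal I_C(2k)\to0. \tag{6.1}$$
This gives $H^1(\mathcal I_C)=0$, so $C$ is connected. If $E$ extends, the section lifts and $C$ extends. Conversely, $H^1(\mathcal O_X)=H^2(E^\vee(-k))=0$ gives $\operatorname{Ext}^2(\mathcal I_C(2k),\mathcal O_X)=0$. So if $C$ extends, the extension class of (6.1) lifts, and $E$ extends. ∎

*Proof of Corollary B.* Assume (1). The Picard scheme of $X$ is discrete, so $H$ is also defined over $\overline{\mathbb Q}$. Theorem A with $R=\operatorname{Spec}\overline{\mathbb Q}$ gives (3). Clearly (3) implies (2).

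The implication from (2) to (1) is the usual spreading-out argument. Realize $(X,E)$ as the fibre at a $\overline{\mathbb Q}$-generic complex point of a family over a smooth $\overline{\mathbb Q}$-variety. Since $\alpha_E$ is injective, the Kodaira–Spencer map of the family of threefolds vanishes at that point. After shrinking the base, it vanishes identically and $h^1(T)$ is constant on the fibres. By the Kodaira–Spencer triviality theorem, the family is then analytically locally trivial. Algebraic points are dense in the base, so $X$ is isomorphic to a fibre defined over $\overline{\mathbb Q}$. ∎

*Proof of Corollary C.* Apply Theorem A with $R=Z$. The Kuranishi family of $X$ is universal because $H^0(X,T_X)=0$. So a deformation is induced from $Z$ exactly when its classifying map factors through $Z$. At first order this gives $\ker\alpha_E=T_oZ$.

Every analytic arc through the origin of $\operatorname{Kur}(X,E)$ maps into $Z$, so $Z(E)\subset Z_{\rm red}$ by curve selection. Conversely, every arc in $(Z,o)$ lifts to a formal arc in $\operatorname{Kur}(X,E)$, and hence lies in $Z(E)$. Thus $Z(E)=(Z_{\rm red},o)$.

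Let $Z_X$ be the $\overline{\mathbb Q}$-Zariski closure of $o$. It is smooth of dimension $\tau(X)$ at $o$, so the choice $Z=Z_X$ gives an Atiyah map of rank $h^{2,1}(X)-\tau(X)$. Any bundle $E'$ on $X$ spreads out over a $\overline{\mathbb Q}$-variety dominating $Z_X$, with $(X,E')$ as a generic fibre. Generic smoothness gives $T_oZ_X\subset\ker\alpha_{E'}$, which proves the upper bound. ∎
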